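\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sys}{sys}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\simp}[1]{\lVert #1\rVert_{\Delta}}

\title[Hyperbolic Ball Volumes via Finite Graphs]{A Short Proof of the Uniform Comparison of Hyperbolic Ball Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23, 05C12}
\keywords{simplicial volume, universal cover, volume growth, systole, graph partition}

\begin{document}

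\begin{abstract}
Let $N$ be a closed oriented connected Riemannian $n$-manifold whose balls of radius $R<\frac12\sys(N)$ have volume at most $V$. Zhang proved that its simplicial volume is at most
$$
  C_n\frac{\Vol(N)}{R^n}\Bigl[\log\Bigl(e+\frac{V}{R^n}\Bigr)\Bigr]^n,
$$
and deduced a conjecture of Guth comparing balls in the universal cover with hyperbolic balls at every radius $r\ge1$. We give a short proof. After $N$ is replaced by a fine net, the estimate reduces to a counting statement about finite graphs, which follows from two greedy procedures.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Write $V_r(N)$ for the supremum of the volumes of the open balls of radius $r$ in a Riemannian manifold $N$, and $\sys(N)\in(0,\infty]$ for the infimal length of a noncontractible loop when $N$ is closed. The simplicial volume $\simp{N}$ of a closed oriented connected manifold is the $\ell^1$-seminorm of its real fundamental class. It is positive when $N$ carries a hyperbolic metric \cite{Gromov82}.

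Guth proved the case $r=1$ of the following statement and asked about larger radii \cite{Guth}.

\begin{conjecture}[Guth]\label{conj}
In each dimension $n\ge2$ there is a number $\delta_n>0$ with the following property. Let $M$ be a closed oriented connected $n$-manifold that carries a hyperbolic metric, and let $g$ be any Riemannian metric on $M$ with $\Vol_g(M)/\simp{M}<\delta_n$. Then the universal cover satisfies
$$
  V_r(\widetilde M,\widetilde g)\ge V_r(\Hh^n)\qquad\text{for all }r\ge1.
$$
\end{conjecture}

Karam settled the case of surfaces \cite{Karam}, where Chodosh and Vikman have since found the sharp comparison \cite{CV}. Balacheff and Karam treated negatively curved metrics $g$ \cite{BK}. Sabourau reached the conclusion when $\Vol_g(M)$ is small \cite{Sabourau}, and Alpert when $\Vol_g(M)^2/\simp{M}$ is small \cite{AlpertGrowth}. Alpert also pointed out that the conjecture would follow from a local form of Gromov's logarithmic systolic inequality \cite[Question~13]{AlpertGrowth}. Zhang proved such an inequality, and with it the conjecture \cite{Zhang}.

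Zhang's argument uses Papasoglu's nearly area-minimizing separators \cite{Papasoglu,Nabutovsky} in the form developed by Alpert \cite{AlpertSeparating}. Much of its length goes into building, approximating and slicing smooth subpolyhedra. It also requires a triangulation adapted to a filtration, the Amenable Reduction Lemma, and a random padded partition.

\subsection{Main Result}

We give a new proof of Zhang's two theorems that needs none of these tools.

\begin{theorem}[{\cite[Theorem~1.4]{Zhang}}]\label{thm:main}
Let $N$ be a closed oriented connected Riemannian manifold of dimension $n\ge2$, and let $0<R<\frac12\sys(N)$. Then
$$
  \simp{N}\le C_n\frac{\Vol(N)}{R^n}
  \Bigl[\log\Bigl(e+\frac{V_R(N)}{R^n}\Bigr)\Bigr]^n,
$$
where $C_n>0$ depends only on $n$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.5]{Zhang}}]\label{thm:cover}
The statement of Conjecture~\ref{conj} is true.
\end{theorem}

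The only nonelementary input to Theorem~\ref{thm:main} is Gromov's mapping theorem, which says that simplicial volume can be computed in the homology of the fundamental group. We do not keep track of the constants.

\subsection{Proof Structure}

The simplification comes from discretizing before minimizing. We replace $N$ by the proximity graph of a fine net, and proceed in three steps.

First, we remove from the graph a largest set of vertices whose components are small, and do this $n$ times in all. Call the remaining set $Z$. Maximality and Pascal's rule show that the $t$-neighborhood of any small cluster $A\subset Z$ has at least $t^n\#A/n!$ vertices.

Second, this bounds the number of points of $Z$ in a ball. Growing balls until they fail to double then puts half of $Z$ into well-separated clusters, whose neighborhoods we add up. This bounds $\#Z$, with the required logarithm and with no dependence on the mesh of the net.

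Third, the components give a partition of unity on $N$ of multiplicity at most $n$ away from $Z$. Stokes' theorem turns it into a cycle of norm at most a dimensional constant times $\#Z$.

The ingredients have the following sources. The idea of estimating neighborhoods of clusters, and of using that estimate twice, is Zhang's; Lemma~\ref{lem:cluster} is a discrete counterpart of \cite[Lemma~4.1]{Zhang}. Minimal separators in graphs were used by Papasoglu \cite{PapasogluGrowth} and by Avvakumov, Balitskiy, Hubard and Karasev, and our proof of that lemma is the exchange argument of \cite[Section~2]{ABHK} with a set in place of a single vertex. Lemma~\ref{lem:growing} is the standard ball-growing argument from distributed computing \cite{Awerbuch,LinialSaks}. Lemma~\ref{lem:smoothing} is a version of Gromov's smoothing inequality \cite[Section~2.4]{Gromov82}; see also \cite{BK}. What we add is the reduction of Theorem~\ref{thm:main} to the purely combinatorial Proposition~\ref{prop:graph}, and the proof of that proposition from these pieces. All three lemmas are proved below.

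\subsection{Organization of the Paper}

Section~\ref{sec:smoothing} contains the topological estimate. Sections~\ref{sec:cluster} and~\ref{sec:partition} concern finite graphs only. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:cover} in Section~\ref{sec:cover}.

\section{Partitions of unity and simplicial volume}\label{sec:smoothing}

\subsection{Notation}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n$. The volume of the Euclidean unit $n$-ball is $\omega_n$, and $B(p,\rho)$ denotes an open Riemannian ball. In this section $N$ is as in Theorem~\ref{thm:main}, $\pi:\widetilde N\to N$ is its universal cover, and $\Gamma$ is the deck group.

\subsection{The mapping theorem}

Let $C_k(\Gamma)$ be the real vector space with basis $\Gamma^{k+1}$, with the $\ell^1$-norm, the diagonal action of $\Gamma$, and the boundary
$$
  \partial(\gamma_0,\dots,\gamma_k)=\sum_{j=0}^k(-1)^j(\gamma_0,\dots,\widehat{\gamma_j},\dots,\gamma_k).
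$$
The coinvariants of this complex compute $H_*(\Gamma;\R)$ and give it an $\ell^1$-seminorm. Gromov's mapping theorem states that the canonical map
$$
  u:H_*(N;\R)\longrightarrow H_*(\Gamma;\R)
$$
preserves the $\ell^1$-seminorms \cite[Sections~1.1 and~3.1]{Gromov82}; see also \cite{Ivanov}. In particular, $\simp{N}=\lVert u[N]\rVert_1$.

Fix any smooth triangulation of $N$, and let $C_*(\widetilde N)$ be the real simplicial chain complex of its lift. This complex is free over $\R\Gamma$, and $C_*(\Gamma)$ is a resolution of $\R$. Hence every equivariant chain map $C_*(\widetilde N)\to C_*(\Gamma)$ that preserves the augmentation induces $u$.

\subsection{A smoothing inequality}

\begin{lemma}[Smoothing]\label{lem:smoothing}
Let $0<R<\frac12\sys(N)$, and let $(\phi_i)$ be a finite smooth partition of unity on $N$, each member of which is supported in a ball of radius $R$. Let $\Omega$ be the set of points at which more than $n$ of the $\phi_i$ are nonzero. Then
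$$
  \simp{N}\le\int_\Omega\Bigl(\sum_i|d\phi_i|\Bigr)^n\,d\!\Vol.
$$
\end{lemma}

\begin{proof}
Balls of radius $R$ are evenly covered, because nontrivial deck transformations move every point by more than $2R$. Lift each $\phi_i$ to one sheet and extend it by zero to a function $\widetilde\phi_i$ on $\widetilde N$. The functions
$$
  \psi_\gamma=\sum_i\widetilde\phi_i\circ\gamma^{-1}\qquad(\gamma\in\Gamma)
$$
form a locally finite equivariant partition of unity. For an oriented $k$-simplex $\sigma$ of $\widetilde N$, put
$$
  \Phi(\sigma)=\sum_{\gamma_0,\dots,\gamma_k}
  \Bigl(\int_\sigma\psi_{\gamma_0}\,d\psi_{\gamma_1}\wedge\dots\wedge d\psi_{\gamma_k}\Bigr)
  (\gamma_0,\dots,\gamma_k).
$$
This is equivariant and preserves the augmentation. In $\partial\Phi(\sigma)$, the terms omitting $\gamma_j$ with $j\ge1$ cancel, since $\sum_\gamma d\psi_\gamma=0$. As $\sum_\gamma\psi_\gamma=1$, the terms omitting $\gamma_0$ add up to
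$$
  \sum_{\gamma_1,\dots,\gamma_k}
  \Bigl(\int_\sigma d\psi_{\gamma_1}\wedge\dots\wedge d\psi_{\gamma_k}\Bigr)(\gamma_1,\dots,\gamma_k),
$$
which is $\Phi(\partial\sigma)$ by Stokes' theorem. So $\Phi$ is a chain map and induces $u$. Applying it to one lift of each $n$-simplex of $N$, we find
$$
  \simp{N}=\lVert u[N]\rVert_1\le
  \int_N\sum_{\gamma_1,\dots,\gamma_n}|d\psi_{\gamma_1}\wedge\dots\wedge d\psi_{\gamma_n}|\,d\!\Vol,
$$
where the integrand is $\Gamma$-invariant and is regarded as a function on $N$.

Near any point of $\widetilde N$, the $\psi_\gamma$ are sums of disjoint subfamilies of the functions $\phi_i\circ\pi$. The integrand is therefore at most $(\sum_i|d\phi_i|)^n$. Moreover, at a point lying over $N\setminus\Omega$, at most $n$ of the $\psi_\gamma$ are nonzero. The others attain their minimum there and have zero differential. Since $\sum_\gamma d\psi_\gamma=0$, the differentials span a space of dimension less than $n$, and the integrand vanishes.
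\end{proof}

\section{A cluster estimate in finite graphs}\label{sec:cluster}

Let $G$ be a finite graph with vertex set $X$ and path distance $d_G$, taken to be infinite between different components. For real $t$, $x\in X$ and $A\subset X$, set
$$
  B_G(x,t)=\{y\in X:d_G(x,y)\le t\},\qquad \cN_t(A)=\bigcup_{x\in A}B_G(x,t).
$$
Fix $r>0$. The \emph{components} of a set $Y\subset X$ are those of the subgraph it induces. We call $Y$ \emph{$r$-bounded} if each of its components lies in some ball $B_G(x,r)$.

Starting from $Z_n=X$, choose successively for $k=n,\dots,1$ an $r$-bounded set $Y_k\subset Z_k$ of the largest possible cardinality, and let $Z_{k-1}=Z_k\setminus Y_k$. Writing $Z=Z_0$, we obtain a partition
\begin{equation}\label{eq:greedy}
  X=Y_n\sqcup\dots\sqcup Y_1\sqcup Z.
\end{equation}

\begin{lemma}[Cluster estimate]\label{lem:cluster}
If $A\subset Z$, $t\ge0$, and $\cN_t(A)$ lies in a ball of radius $r$, then
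$$
  \#\cN_t(A)\ge\frac{t^n}{n!}\,\#A.
$$
\end{lemma}

\begin{proof}
Put $a_k(j)=\#(Z_k\cap\cN_j(A))$, so that $a_k(-1)=0$. For $1\le k\le n$ and an integer $0\le j\le t$, consider
$$
  Y'=\bigl(Z_k\cap\cN_{j-1}(A)\bigr)\sqcup\bigl(Y_k\setminus\cN_j(A)\bigr)\subset Z_k.
$$
Both parts are $r$-bounded and no edge joins them, so $Y'$ is $r$-bounded. Hence $\#Y'\le\#Y_k$, that is,
$$
  a_k(j-1)\le\#\bigl(Y_k\cap\cN_j(A)\bigr)=a_k(j)-a_{k-1}(j).
$$
Since $a_0(j)\ge\#A$ for $j\ge0$, induction and Pascal's rule give $a_k(j)\ge\binom{j+k}{k}\#A$. Now take $k=n$ and $j=\lfloor t\rfloor$, and use $\binom{j+n}{n}\ge(j+1)^n/n!$.
\end{proof}

\section{A logarithmic bound for the remaining vertices}\label{sec:partition}

\begin{lemma}[Ball growing]\label{lem:growing}
Let $s>0$ and let $m\ge1$ be an integer. Suppose that every ball of radius $ms$ contains at most $2^m$ points of a set $W\subset X$. Then there are subsets $A_1,\dots,A_l\subset W$, at pairwise distance greater than $s$, such that each lies in a ball of radius $ms$ and $\sum_i\#A_i\ge\frac12\#W$.
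\end{lemma}

\begin{proof}
We use induction on $\#W$, the empty case being trivial. Pick $x\in W$ and let $w_j=\#(W\cap B_G(x,js))$. Since $w_0=1$ and $w_m\le2^m$, we have $w_{j+1}\le2w_j$ for some $0\le j<m$. Take $A_1=W\cap B_G(x,js)$, and apply the induction hypothesis to $W\setminus B_G(x,(j+1)s)$. This set is at distance greater than $s$ from $A_1$, and it omits at most $2\#A_1$ points of $W$.
\end{proof}

\begin{proposition}\label{prop:graph}
If every ball of radius $r$ in $G$ has at most $V$ vertices, then the set $Z$ in \eqref{eq:greedy} satisfies
$$
  \#Z\lesssim\frac{\#X}{r^n}\Bigl[\log\Bigl(e+\frac{V}{r^n}\Bigr)\Bigr]^n.
$$
\end{proposition}

\begin{proof}
Let $m$ be the least positive integer with $2^m\ge2^nn!\,V/r^n$, so that $m\lesssim\log(e+V/r^n)$. Lemma~\ref{lem:cluster}, with $A=Z\cap B_G(x,r/2)$ and $t=r/2$, gives
$$
  \#\bigl(Z\cap B_G(x,r/2)\bigr)\le\frac{n!\,V}{(r/2)^n}\le2^m
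  \qquad(x\in X).
$$
We may therefore apply Lemma~\ref{lem:growing} with $W=Z$ and $s=r/(2m)$. The neighborhoods $\cN_{s/2}(A_i)$ are disjoint, and each lies in a ball of radius $r$. A second use of Lemma~\ref{lem:cluster} yields
$$
  \#X\ge\sum_i\#\cN_{s/2}(A_i)\ge\frac1{n!}\Bigl(\frac{r}{4m}\Bigr)^n\,\frac{\#Z}{2}.
$$
The proposition follows from the bound on $m$.
\end{proof}

\section{The finite-scale estimate}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By compactness, we can choose $0<h<R/4$ so small that $3h$ is less than the injectivity radius and
\begin{equation}\label{eq:euclid}
  \tfrac12\omega_n\rho^n\le\Vol B(p,\rho)\le2\omega_n\rho^n
  \qquad(p\in N,\ 0<\rho\le3h).
\end{equation}
Let $X\subset N$ be a maximal set of points at mutual distance at least $h$. For $x\in X$, the balls $B(x,h)$ cover $N$, while the balls $B(x,h/2)$ are disjoint and have volume at least $v=\frac12\omega_n(h/2)^n$.

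\smallskip
\noindent\emph{The graph.}
Form $G$ by joining distinct points of $X$ at distance less than $4h$, and put $r=R/(8h)$. A vertex $y\in B_G(x,r)$ is within Riemannian distance $R/2$ of $x$, so
\begin{equation}\label{eq:inside}
  B(y,2h)\subset B(x,R)\qquad\text{for }y\in B_G(x,r).
\end{equation}
Comparing volumes gives $\#B_G(x,r)\le V_R(N)/v$ and $\#X\le\Vol(N)/v$. The product $vr^n=\frac12\omega_n(R/16)^n$ does not depend on $h$. By Proposition~\ref{prop:graph}, the partition \eqref{eq:greedy} therefore satisfies
\begin{equation}\label{eq:Z}
  \#Z\lesssim\frac{\Vol(N)}{R^n}\Bigl[\log\Bigl(e+\frac{V_R(N)}{R^n}\Bigr)\Bigr]^n.
\end{equation}
It remains to show that $\simp{N}\lesssim\#Z$.

\smallskip
\noindent\emph{The partition of unity.}
Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[3/2,\infty)$. For $x\in X$, set
$$
  \beta_x=\chi\bigl(d(x,\cdot)/h\bigr),\qquad
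  \phi_x=\beta_x\Big/\sum_{y\in X}\beta_y.
$$
The denominator is at least $1$, and $\phi_x$ is smooth and supported in $B(x,2h)$. By \eqref{eq:euclid} and volume comparison, a point of $N$ lies in at most $4\cdot5^n$ of the balls $B(x,2h)$. Hence
$$
  \sum_x|d\phi_x|\le2\sum_x|d\beta_x|\lesssim1/h.
$$

Divide $X$ into \emph{pieces}: the components of $Y_1,\dots,Y_n$ and the single points of $Z$. For a piece $K$, let $\phi_K=\sum_{x\in K}\phi_x$. These functions form a partition of unity with $\sum_K|d\phi_K|\lesssim1/h$, and each is supported in a ball of radius $R$ by \eqref{eq:inside}.

For any $p\in N$, the vertices $x$ with $\phi_x(p)\ne0$ are pairwise adjacent, so they meet at most one component of each $Y_k$. Thus more than $n$ of the $\phi_K$ can be nonzero at $p$ only if $p\in B(z,2h)$ for some $z\in Z$. Lemma~\ref{lem:smoothing} and \eqref{eq:euclid} now give
$$
  \simp{N}\lesssim h^{-n}\sum_{z\in Z}\Vol B(z,2h)\lesssim\#Z.
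$$
Together with \eqref{eq:Z}, this proves the theorem.
\end{proof}

\section{Finite covers and ball growth}\label{sec:cover}

The last step is the covering argument of \cite{AlpertGrowth,Zhang}, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Fix $r\ge1$. The group $\Gamma=\pi_1(M)$ is finitely generated and linear, hence residually finite by Mal'cev's theorem \cite{Malcev}. Choose a compact set $F\subset\widetilde M$ whose translates cover $\widetilde M$. Only finitely many nontrivial elements of $\Gamma$ move some point of $F$ by a $\widetilde g$-distance at most $3r$. Let $H$ be a normal subgroup of finite index containing none of them. By normality, each nontrivial element of $H$ moves every point of $\widetilde M$ by more than $3r$. So $N=\widetilde M/H$ has $\sys(N)>2r$ and $V_r(N)=V_r(\widetilde M,\widetilde g)$.

Both volume and simplicial volume are multiplied by the degree under a finite covering \cite{Gromov82}. Applying Theorem~\ref{thm:main} to $N$ and dividing by the degree, we get
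\begin{equation}\label{eq:cover}
  \simp{M}\le C_n\frac{\Vol_g(M)}{r^n}
  \Bigl[\log\Bigl(e+\frac{V_r(\widetilde M,\widetilde g)}{r^n}\Bigr)\Bigr]^n.
\end{equation}
Suppose that $V_r(\widetilde M,\widetilde g)<V_r(\Hh^n)$. Since
$$
  V_r(\Hh^n)=n\omega_n\int_0^r\sinh^{n-1}t\,dt\le n\omega_ne^{(n-1)r}
$$
and $r\ge1$, the logarithm in \eqref{eq:cover} is at most $K_nr$, where $K_n=n-1+\log(e+n\omega_n)$. Then $\simp{M}\le C_nK_n^n\Vol_g(M)$. This is impossible if $\Vol_g(M)/\simp{M}<\delta_n:=(C_nK_n^n)^{-1}$, and $\delta_n$ does not depend on $r$.
\end{proof}

\end{document}
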